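\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tA}{{\widetilde A}}

\begin{document}

\title[Boundary K-theory for $\tA_2$ buildings]{A short computation of boundary K-theory for groups acting on $\tA_2$ buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
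Let $\G$ be a group of type rotating automorphisms of a locally finite $\tA_2$ building, acting freely on the vertices with finitely many orbits, and let $\Om$ be the boundary of the building. Robertson and Steger expressed both K-groups of $C(\Om)\rtimes\G$ in terms of the cokernel of one integer matrix. This article proves their formula directly, without higher rank Cuntz-Krieger algebras and without a spectral sequence. The Pimsner-Voiculescu sequence gives $K_0$, with integer and with finite coefficients, and $K_1$ is then found by counting.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a locally finite building of type $\tA_2$, with boundary $\Om$. Suppose that a group $\G$ of type rotating automorphisms acts freely on the vertices of $\cB$, with finitely many orbits, and put $\cA(\G)=C(\Om)\rtimes\G$. The basic example is a torsion free lattice in $\mathrm{PGL}_3$ over a nonarchimedean local field, acting on the flag variety. In general $\cB$ need not come from a linear group, and $\G$ may contain elements of order three.

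For a free group acting on a tree, the analogous algebra is a Cuntz-Krieger algebra \cite{ck,sp}, and its K-groups can be read off from a transition matrix \cite{cu}. Robertson and Steger \cite{rs2} found the corresponding formula for $\cA(\G)$, stated below as Theorem \ref{main}. Their proof has two parts. The first identifies $\cA(\G)$, up to stable isomorphism, with a rank two Cuntz-Krieger algebra, and hence with a crossed product of an AF algebra by $\ZZ^2$. It rests on the structure theory of \cite{rs1}. That theory requires an irreducibility condition, which is obtained from the Howe-Moore theorem for lattices in characteristic zero, and for which \cite[Section 5]{rs2} refers to forthcoming work in general. The second part uses Kasparov's spectral sequence \cite{ka} and the Baum-Connes conjecture for $\ZZ^2$.

The higher rank graphs of Kumjian and Pask \cite{kp} make irreducibility unnecessary. Evans \cite{ev} extended the computation to $2$-graphs, and Farsi, Kumjian, Pask and Sims \cite{fkps} extended it to ample Deaconu-Renault groupoids of rank two. Both papers retain the spectral sequence. The obstacle to removing it is described in \cite[Remarks 4.2 and 4.4]{rs2}: applying the Pimsner-Voiculescu sequence twice yields $K_0$, but does not suffice for $K_1$. It is suggested there that the proof of that sequence be reworked for $\ZZ^2$. Another approach to such extension problems, through comparison maps from groupoid homology, is developed in \cite{ma}.

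The aim here is to shorten both parts of the proof. In place of the first, we write down the AF algebra by explicit matrix units in an ordinary crossed product by $\G$ (Sections \ref{germs} and \ref{AF}). This needs one gluing lemma for apartments, and no algebra defined by generators and relations. In place of the second, we observe that the easy computation of $K_0$ works equally well with coefficients in $\ZZ/k$, and that the orders of the resulting finite groups determine the torsion in $K_1$ (Section \ref{Ktheory}). The extension problem for $K_1$ therefore never has to be solved.

Several ideas are borrowed. The passage to an AF algebra goes back to \cite{ck,cu}, and in rank two to \cite{rs1,kp}. The gluing lemma is a form of the Markov property of tiles which underlies \cite[Section 7]{rs1}. The symmetry in Lemma \ref{symmetry} and the iterated computation of $K_0$ come from \cite{rs2}. All of these are proved below. K-theory with finite coefficients is standard \cite{sch}, but I have not seen it used for this problem.

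\section{Tiles, transition matrices and the main result}\label{statement}

Let $\Sigma$ be the plane, divided into equilateral triangles called chambers. Use oblique coordinates in which the vertex set is $\ZZ^2$ and the walls are the lines on which one of $x_1$, $x_2$, $x_1+x_2$ has a constant integer value. The vertex $n$ has type $n_1-n_2\in\ZZ/3$. Denote the standard basis of $\ZZ^2$ by $e_1,e_2$, and order $\ZZ^2$ coordinatewise. Put
\[
Q=\{x: x_1,x_2\ge0\},\qquad \ft=\{x: 0\le x_1,x_2\le1\}.
\]
The rhombus $\ft$ consists of two chambers.

The building $\cB$ carries its complete system of apartments. A simplicial map is \emph{type rotating} if it adds a constant to the types of all vertices. A \emph{chart} is a type rotating isometry $f$ of $\Sigma$ onto an apartment of $\cB$, and $f(Q)$ is then a \emph{sector} based at $f(0)$. A sector has only one type rotating parametrization by $Q$, since the reflection of $Q$ is not type rotating. The points of $\Om$ are classes of sectors, two sectors being equivalent when they have a common subsector. We use three standard facts.

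\begin{description}
\item[(B1)] Let $Y\subset\Sigma$ be a union of chambers, any two of which are joined within $Y$ by a gallery crossing no wall twice. A type rotating simplicial map $Y\to\cB$ which keeps adjacent chambers distinct extends to a chart.

\item[(B2)] For each vertex $x$, each $\omega\in\Om$ contains exactly one sector $[x,\omega)$ based at $x$ \cite[Chapter 9]{ron}.

\item[(B3)] For a fixed vertex $x$, the sets $\{\omega: v\in[x,\omega)\}$, with $v$ a vertex, form a base of compact open sets for a compact Hausdorff topology on $\Om$. This topology is independent of $x$ \cite[Section 2]{cms}.
\end{description}
As for (B1), a gallery crossing no wall twice has reduced type, so the map preserves Weyl distances, up to the rotation of types. Every such map on a set of chambers of $\Sigma$ extends to $\Sigma$ \cite[Theorem 3.6]{ron}.

A \emph{tile} is a type rotating isometry $i:\ft\to\cB$. Every tile extends to a chart, by (B1). The tile of a chart $f$ at $n\in\ZZ^2$ is
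\[
f_n:\ft\to\cB,\qquad f_n(x)=f(n+x).
\]
Let $A$ be the finite set of $\G$-orbits of tiles. For $a,b\in A$ and $j=1,2$, put $M_j(b,a)=1$ if some chart $f$ has $f_0\in a$ and $f_{e_j}\in b$, and put $M_j(b,a)=0$ otherwise. By (B1), it is equivalent to ask that tiles from $a$ and $b$ fit together as a copy of the parallelogram $\ft\cup(e_j+\ft)$. These are therefore the transition matrices of \cite{rs2}. They act on column vectors.

\begin{theorem}[{\cite[Theorem 2.1]{rs2}}]\label{main}
Let $\G$ be a group of type rotating automorphisms of a locally finite $\tA_2$ building, acting freely on the vertices with finitely many orbits. Write
\[
H=\coker\bigl((I-M_1,\ I-M_2):\ZZ^A\oplus\ZZ^A\to\ZZ^A\bigr)\cong\ZZ^r\oplus T,
\]
with $T$ finite. Then
\[
K_0(\cA(\G))\cong K_1(\cA(\G))\cong\ZZ^{2r}\oplus T.
\]
\end{theorem}

Crossed products may be taken to be all full or all reduced. The proof is the same in either case.

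\section{Germs of charts at infinity}\label{germs}

\begin{lemma}\label{glue}
If $f$ and $g$ are charts with $f_l=g_l$, then there is a chart $h$ such that $h_n=f_n$ for all $n\le l$ and $h_n=g_n$ for all $n\ge l$.
\end{lemma}

\begin{proof}
We may take $l=0$. Let $P=\{x:x_1,x_2\le1\}$, so that $P\cap Q=\ft$. Define $h$ to be $f$ on $P$ and $g$ on $Q$. Two adjacent chambers of $P\cup Q$ lie together in $P$ or in $Q$, so $h$ keeps them distinct. It remains to find the galleries required by (B1).

Each of $P$ and $Q$ is convex, so we need only join a chamber $d\subset P$ to a chamber $d'\subset Q$ outside $\ft$. Let $c$ be the chamber of $\ft$ containing $(1,1)$. The integer parts of $x_1$, $x_2$, $x_1+x_2$ are $0,0,1$ inside $c$. They are at most these values inside $d$, and at least these values inside $d'$. Hence no wall separates $c$ from both $d$ and $d'$. A minimal gallery from $d$ to $c$ in $P$, followed by one from $c$ to $d'$ in $Q$, therefore crosses no wall twice.
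\end{proof}

Say that two charts have the same \emph{germ} if they agree on some translate of $Q$, and let $X$ be the set of germs. The germ of $f$ lies over the point of $\Om$ represented by $f(Q)$. The group $\G$ acts on $X$ by composition, and $\ZZ^2$ acts by $(l\cdot f)(x)=f(x+l)$. The two actions commute.

\begin{lemma}\label{unique}
Given a germ $\xi$ and a vertex $x$, there exist $f\in\xi$ and $n\in\ZZ^2$ with $f(n)=x$. Both $n$ and the restriction of $f$ to $n+Q$ are determined by $\xi$ and $x$.
\end{lemma}

\begin{proof}
Let $g\in\xi$ lie over $\omega$, and choose a chart $h$ with $h(Q)=[x,\omega)$. There is a common subsector $h(m+Q)=g(l+Q)$. Its parametrization is unique, so the translate $f=(m-l)\cdot h$ lies in $\xi$, and $f(l-m)=x$.

If $f,f'\in\xi$ and $f(n)=f'(n')=x$, then $n\cdot f$ and $n'\cdot f'$ both parametrize $[x,\omega)$, by (B2). They therefore agree on $Q$. Since $f$ and $f'$ are injective and agree far out in $Q$, we have $n=n'$.
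\end{proof}

Fix a vertex $O$. Taking $x=O$ in Lemma \ref{unique} gives a bijection
\begin{equation}\label{product}
X\longrightarrow\Om\times\ZZ^2,\qquad \xi\longmapsto(\omega,n),
\end{equation}
under which $\ZZ^2$ acts by translation of the second factor. Give $X$ the product topology.

For a tile $i$ and $n\in\ZZ^2$, let $X(i,n)$ be the nonempty set of germs of charts $f$ with $f_n=i$. Then
\begin{equation}\label{actions}
\g X(i,n)=X(\g i,n),\qquad l\cdot X(i,n)=X(i,n-l).
\end{equation}
The image of $X(i,n)$ in $\Om$ is $\Om(i)=\{\omega: i(\ft)\subset[i(0),\omega)\}$, which is compact and open by (B3). For $m\ge0$ in $\ZZ^2$, let
\[
S_m(i)=\{f_m: f\text{ is a chart with }f_0=i\}
\]
be the finite set of \emph{$m$-successors} of $i$. Call a tile \emph{outward} if it equals $f_m$ for some $m\ge0$ and some chart with $f(0)=O$. By Lemma \ref{glue}, successors of outward tiles are outward.

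\begin{lemma}\label{partition} The following assertions hold.
\begin{enumerate}
\item For $m\ge0$, the set $X(i,n)$ is the disjoint union of the sets $X(i',n+m)$, $i'\in S_m(i)$.
\item For fixed $n$, the sets $X(i,n)$ with $i$ outward are pairwise disjoint.
\item For each tile $i$, all tiles in $S_m(i)$ are outward when $m$ is large enough. Every $\G$-orbit contains an outward tile.
\item The sets $X(i,n)$ form a base of compact open sets for $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $X(i,n)$ is contained in the union. If $i'\in S_m(i)$ and $\xi\in X(i',n+m)$, then Lemma \ref{glue} provides $h\in\xi$ with $h_n=i$ and $h_{n+m}=i'$. Thus $\xi\in X(i,n)$. Lemma \ref{unique}, with $x=i(0)$, shows that $\xi$ determines $i'$.

(2) Write the outward tile $i$ as $f_n$, where $f(n')=O$ and $n'\le n$. By Lemma \ref{glue}, each $\xi\in X(i,n)$ contains a chart $h$ with $h(n')=O$ and $h_n=i$. Lemma \ref{unique}, with $x=O$, shows that $\xi$ determines $i$. Note also that, under \eqref{product},
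\begin{equation}\label{slice}
X(i,n)=\Om(i)\times\{n'\},\qquad\text{and}\qquad i(0)\in[O,\omega)\ \text{ for all }\omega\in\Om(i).
\end{equation}

(3) For $\omega\in\Om(i)$, let $i_m(\omega)$ be the tile at position $m$ of the sector $[i(0),\omega)$. By (1), the map $i_m:\Om(i)\to S_m(i)$ is onto, and its fibres are the open sets $\Om(i')$. Since $[i(0),\omega)$ and $[O,\omega)$ have a common subsector, $i_m(\omega)$ is outward for some $m$, and hence for all larger $m$. By compactness, one $m$ serves for every $\omega\in\Om(i)$.

Now choose a representative of each of the finitely many orbits, and an $m$ which serves for all of them. Any tile can be written as $f_m$. If $\g f_0$ is one of the representatives, then $\g f_m$ is outward.

(4) By \eqref{slice}, the set $X(i,n)$ is compact and open when $i$ is outward. The same follows for every $i$, by (1) and (3). Given $\omega$ and a vertex $v\in[O,\omega)$, let $i$ be the tile of this sector with $i(0)=v$. Then \eqref{slice} shows that $\omega\in\Om(i)\subset\{\omega':v\in[O,\omega')\}$. So we have a base, by (B3).
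\end{proof}

In view of \eqref{actions} and assertion (4), $\G$ acts on $X$ by homeomorphisms.

\section{An AF algebra}\label{AF}

Put $\cF=C_0(X)\rtimes\G$. Translation by $e_1$ and $e_2$ defines commuting automorphisms $\alpha_1,\alpha_2$ of $\cF$.

\begin{lemma}\label{stable}
$\cF\rtimes\ZZ^2\cong\cA(\G)\otimes\cK(\ell^2(\ZZ^2))$.
\end{lemma}

\begin{proof}
The left side is the $C^*$-algebra of the transformation groupoid of $\G\times\ZZ^2$ acting on $X=\Om\times\ZZ^2$. Given $(\omega,n)$, $\g$ and $n'$, there is exactly one $l\in\ZZ^2$ for which $(\g,l)$ sends $(\omega,n)$ to $(\g\omega,n')$, and $l$ is locally constant in $\omega$. This groupoid is therefore the product of the transformation groupoid of $\G$ on $\Om$ with the full equivalence relation on $\ZZ^2$. The $C^*$-algebra of that product is the right side.
\end{proof}

\begin{proposition}\label{limit}
The algebra $\cF$ is AF, and the matrices $M_1,M_2$ commute. If $M=M_1M_2$, then
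\[
K_0(\cF)=\varinjlim\bigl(\ZZ^A\xrightarrow{\,M\,}\ZZ^A\xrightarrow{\,M\,}\cdots\bigr),
\]
and $\alpha_j$ acts as $M_j$ on each term.
\end{proposition}

\begin{proof}
Let $p_{i,n}$ be the characteristic function of $X(i,n)$, so that $\g p_{i,n}\g^{-1}=p_{\g i,n}$. Let $\cF_n$ be the closed linear span of the elements $\g p_{i,n}$ for which both $i$ and $\g i$ are outward. Since $\G$ acts freely, $\g$ is determined by the pair $(\g i,i)$. By Lemma \ref{partition}(2), these elements are matrix units indexed by such pairs. Hence
\[
\cF_n\cong\bigoplus_{a\in A}\cK(\ell^2(a_+)),
\]
where $a_+$ is the set of outward tiles in $a$, which is nonempty by Lemma \ref{partition}(3). Thus $K_0(\cF_n)=\ZZ^A$, the generator $a$ being the class of $p_{i,n}$ for any $i\in a_+$.

For all $\g$ and $i$, Lemma \ref{partition}(1) gives
\begin{equation}\label{refine}
\g p_{i,n}=\sum_{i'\in S_m(i)}\g p_{i',n+m}.
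\end{equation}
Since successors of outward tiles are outward, $\cF_n\subset\cF_{n+m}$. Lemma \ref{partition}(3), applied to $i$ and $\g i$, shows that every $\g p_{i,n}$ lies in $\cF_{n+m}$ for large $m$. These elements generate $\cF$, by Lemma \ref{partition}(4) and the Stone-Weierstrass theorem. So $\cF$ is the closure of the increasing union of the algebras $\cF_{(t,t)}$, $t\ge0$, and is AF.

The tiles $i'\in S_{e_j}(i)$ all have $i'(0)=i(e_j)$, so no two lie in the same orbit. If $i\in a$, the orbits which occur are those $b$ with $M_j(b,a)=1$. By \eqref{refine}, the inclusion $\cF_n\subset\cF_{n+e_j}$ therefore induces $M_j$ on $K_0$. It follows that $\cF_n\subset\cF_{n+e_1+e_2}$ induces $M_1M_2=M_2M_1$. Finally, $\alpha_j(\g p_{i,n})=\g p_{i,n-e_j}$ by \eqref{actions}. So $\alpha_j$ maps $\cF_n$ onto $\cF_{n-e_j}\subset\cF_n$, and induces $M_j$ on $K_0(\cF_n)$.
\end{proof}

\section{K-theory of the boundary algebra}\label{Ktheory}

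For an endomorphism $\alpha$ of an abelian group $L$, write $L^\alpha$ for the kernel of $1-\alpha$ and $L_\alpha$ for its cokernel. Write $L[k]$ for the kernel of multiplication by $k$. We need two standard exact sequences, in which $j\in\ZZ/2$.

If $\alpha$ is an automorphism of a $C^*$-algebra $B$, the Pimsner-Voiculescu sequence \cite{pv}, \cite[Section 10.2]{bl} gives
\begin{equation}\label{PV}
0\longrightarrow K_j(B)_\alpha\longrightarrow K_j(B\rtimes_\alpha\ZZ)\longrightarrow K_{j+1}(B)^\alpha\longrightarrow0.
\end{equation}
This is natural for equivariant homomorphisms.

For $k\ge2$, let $E_k$ be the suspended mapping cone of the unital inclusion $\mathbb C\to\mathrm{Mat}_k(\mathbb C)$, and put $K_j(B;\ZZ/k)=K_j(B\otimes E_k)$; see \cite{sch}. The six term sequence of the cone gives a natural exact sequence
\begin{equation}\label{coefficients}
0\longrightarrow K_j(B)\otimes\ZZ/k\longrightarrow K_j(B;\ZZ/k)\longrightarrow K_{j+1}(B)[k]\longrightarrow0.
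\end{equation}
Tensoring with the nuclear algebra $E_k$ commutes with crossed products, so \eqref{PV} also holds with coefficients in $\ZZ/k$. From now on $R$ denotes either $\ZZ$ or $\ZZ/k$, and $K_j(B;\ZZ)$ means $K_j(B)$.

\begin{lemma}\label{symmetry}
$\{v\in R^A: M_1v=M_2v=v\}\cong\Hom(H,R)$.
\end{lemma}

\begin{proof}
The reflection $\sigma(x_1,x_2)=(1-x_2,1-x_1)$ of $\Sigma$ preserves types and maps $\ft$ to itself. So $i\mapsto i\circ\sigma$ induces an involution $a\mapsto\bar a$ of $A$. If $f$ is a chart, then so is $g=f\circ\sigma$, and
\[
g_0=f_0\circ\sigma,\qquad g_{-e_2}=f_{e_1}\circ\sigma,\qquad g_{-e_1}=f_{e_2}\circ\sigma.
\]
Hence $M_1(b,a)=M_2(\bar a,\bar b)$ and $M_2(b,a)=M_1(\bar a,\bar b)$. A homomorphism $H\to R$ is a function $u:A\to R$ with $u(a)=\sum_bM_j(b,a)u(b)$ for all $a$ and for $j=1,2$. In terms of $v(a)=u(\bar a)$, these equations read $v=M_2v=M_1v$.
\end{proof}

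\begin{proposition}\label{Kzero}
There is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow H\otimes R\longrightarrow K_0(\cA(\G);R)\longrightarrow\Hom(H,R)\longrightarrow0.
\end{equation}
The groups $K_0(\cA(\G))$ and $K_1(\cA(\G))$ are finitely generated and have the same rank.
\end{proposition}

\begin{proof}
Put $\cD=\cF\rtimes_{\alpha_1\alpha_2}\ZZ$, so that $\cF\rtimes\ZZ^2=\cD\rtimes_{\alpha_1}\ZZ$. By Lemma \ref{stable}, this algebra has the K-theory of $\cA(\G)$.

The group $K_0(\cF)$ is torsion free and $K_1(\cF)=0$. By \eqref{coefficients} and Proposition \ref{limit}, $K_1(\cF;R)=0$ and $K_0(\cF;R)=\varinjlim(R^A,M)$, with $\alpha_1\alpha_2$ acting as $M$. Kernels and cokernels commute with direct limits, and $M$ acts as the identity on $(R^A)^M$ and on $(R^A)_M$. Therefore \eqref{PV} gives
\[
K_0(\cD;R)=(R^A)_M,\qquad K_1(\cD;R)=(R^A)^M.
\]
By naturality, $\alpha_1$ acts on both groups as $M_1$. Applying \eqref{PV} to $\cD$, we obtain
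\[
0\longrightarrow\bigl((R^A)_M\bigr)_{M_1}\longrightarrow K_0(\cA(\G);R)\longrightarrow\bigl((R^A)^M\bigr)^{M_1}\longrightarrow0.
\]
Since $I-M=(I-M_2)+M_2(I-M_1)$, the left term is $H\otimes R$, and the right term is the group of common fixed vectors of $M_1$ and $M_2$. Lemma \ref{symmetry} now gives \eqref{exact}.

The groups $K_0(\cD)$ and $K_1(\cD)$ are finitely generated. For a finitely generated abelian group $L$, the groups $L^\alpha$ and $L_\alpha$ have equal rank. So the last assertion also follows from \eqref{PV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $K_j=K_j(\cA(\G))$. For $R=\ZZ$, the sequence \eqref{exact} splits, because $\Hom(H,\ZZ)\cong\ZZ^r$ is free. Thus
\[
K_0\cong\ZZ^{2r}\oplus T.
\]
By Proposition \ref{Kzero}, $K_1\cong\ZZ^{2r}\oplus T'$ for some finite group $T'$.

Fix $k\ge2$, and put $t=|T[k]|=|T/kT|$. We count the elements of $K_0(\cA(\G);\ZZ/k)$ in two ways. Each end term of \eqref{exact} has order $k^rt$, so the count is $k^{2r}t^2$. On the other hand, by \eqref{coefficients} it is
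\[
|K_0\otimes\ZZ/k|\cdot|K_1[k]|=k^{2r}t\cdot|T'[k]|.
\]
Hence $|T'[k]|=|T[k]|$ for every $k$. These orders determine a finite abelian group: for $p$ prime, $|T[p^s]|/|T[p^{s-1}]|=p^N$, where $N$ is the number of cyclic summands of order at least $p^s$ in the $p$-primary part of $T$. Therefore $T'\cong T$.
\end{proof}

\begin{remark}
The argument determines $K_1$ as an abstract group, which is what the theorem asserts. For $K_0$ it gives more. The injection $H\to K_0(\cA(\G))$ in \eqref{exact} is induced by the inclusion $\cF_0\subset\cF\rtimes\ZZ^2$. By \eqref{slice}, it sends the generator $\G i$ to the class of the characteristic function of $\Om(i)$. In particular, the class of the identity is the image of $\sum_{i(0)=O}\G i$. For vertex transitive groups this is the description used in \cite[Section 8]{rs2}.
\end{remark}

\begin{thebibliography}{FKPS}

\bibitem[Bl]{bl} B. Blackadar, \emph{K-theory for Operator Algebras}, second edition, Cambridge University Press, 1998.

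\bibitem[CMS]{cms} D. I. Cartwright, W. M{\l}otkowski and T. Steger, Property (T) and $\tA_2$ groups, \emph{Ann. Inst. Fourier} \textbf{44} (1994), 213--248.

\bibitem[Cu]{cu} J. Cuntz, A class of $C^*$-algebras and topological Markov chains II, \emph{Invent. Math.} \textbf{63} (1981), 25--40.

\bibitem[CK]{ck} J. Cuntz and W. Krieger, A class of $C^*$-algebras and topological Markov chains, \emph{Invent. Math.} \textbf{56} (1980), 251--268.

\bibitem[Ev]{ev} D. G. Evans, On the K-theory of higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{14} (2008), 1--31.

\bibitem[FKPS]{fkps} C. Farsi, A. Kumjian, D. Pask and A. Sims, Ample groupoids: equivalence, homology, and Matui's HK conjecture, \emph{M\"unster J. Math.} \textbf{12} (2019), 411--451.

\bibitem[Ka]{ka} G. G. Kasparov, Equivariant KK-theory and the Novikov conjecture, \emph{Invent. Math.} \textbf{91} (1988), 147--201.

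\bibitem[KP]{kp} A. Kumjian and D. Pask, Higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{6} (2000), 1--20.

\bibitem[Ma]{ma} H. Matui, HK and GL, preprint, 2026, arXiv:2607.00577.

\bibitem[PV]{pv} M. Pimsner and D. Voiculescu, Exact sequences for K-groups and Ext-groups of certain cross-product $C^*$-algebras, \emph{J. Operator Theory} \textbf{4} (1980), 93--118.

\bibitem[RS1]{rs1} G. Robertson and T. Steger, Affine buildings, tiling systems and higher rank Cuntz-Krieger algebras, \emph{J. reine angew. Math.} \textbf{513} (1999), 115--144.

\bibitem[RS2]{rs2} G. Robertson and T. Steger, Asymptotic K-theory for groups acting on $\tA_2$ buildings, \emph{Canad. J. Math.} \textbf{53} (2001), 809--833; arXiv:math/0011191.

\bibitem[Ron]{ron} M. Ronan, \emph{Lectures on Buildings}, Academic Press, 1989.

\bibitem[Sch]{sch} C. Schochet, Topological methods for $C^*$-algebras IV: mod $p$ homology, \emph{Pacific J. Math.} \textbf{114} (1984), 447--468.

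\bibitem[Sp]{sp} J. Spielberg, Free-product groups, Cuntz-Krieger algebras, and covariant maps, \emph{Internat. J. Math.} \textbf{2} (1991), 457--476.

\end{thebibliography}

\end{document}
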